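\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\renewcommand{\S}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\geopf}{\zeta_{\text{geo}}}

\begin{document}
\title[The order of geometric phase for mixed states]{Sharp bounds on the order of geometric phase for mixed quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the geometric phase of a mixed quantum state is undefined, a geometric phase of higher order can take its place. Andersson and Heydari showed that the order required is at most the rank of the state. In this paper we give a bound that is independent of the rank, and that also holds when the rank is infinite. For a cyclic evolution of a state with greatest eigenvalue $p_1$, there is always a geometric phase of order at most $\lceil 1/p_1\rceil$, while the order $\lfloor 1/p_1\rfloor$ may be required. We prove that $\lfloor 1/p_1\rfloor$ is the exact worst case whenever $p_1\geq 1/3$, $p_1\leq 1/24$, or $1/p_1$ is an integer. Corresponding bounds hold for every non-cyclic evolution that has a phase of any order. The results follow from a new inequality for complex numbers whose first power sums vanish.
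\end{abstract}

\maketitle

\section{Introduction}
Berry \cite{Berry} discovered that part of the phase acquired by an adiabatically transported eigenstate is determined by the path alone. Simon \cite{Simon} recognized this part as a holonomy, and Aharonov and Anandan \cite{AA} showed that adiabaticity plays no essential role. Uhlmann \cite{Uhlmann} carried these ideas over to mixed states, and Sj\"oqvist \emph{et al.} \cite{Sjoqvist} later introduced a mixed state geometric phase that can be read off as the shift of an interference pattern.

An interference pattern has no shift when its visibility vanishes, and for mixed states this can happen even if the evolution is cyclic. One remedy is offered by the off-diagonal phases of Manini and Pistolesi \cite{MP} and their mixed state versions \cite{FS,Tong05}. Another is due to Andersson and Heydari \cite{AH13}, see also \cite{Thesis}. They wrote the geometric phase factor as the trace of the overlap $M$ between a purification and its parallel transport, and used the traces of the powers of $M$ as phase factors of higher order. Their existence theorem says that if the state has finite rank $n$, and $M$ has a nonzero eigenvalue, then one of the first $n$ phase factors is nonzero. We know of no later improvement of this theorem.

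The rank, however, is a poor measure of how mixed a state is. Arbitrarily weak noise can make it exponentially large in the number of particles, and for a thermal oscillator it is infinite. In the current paper we replace the rank by the effective length
\begin{equation*}
L=\frac{\sum_k|\lambda_k|}{\max_k|\lambda_k|}
\end{equation*}
of the sequence of eigenvalues $\lambda_k$ of $M$. This number is always finite, it never exceeds the rank, and for cyclic evolutions it is the reciprocal of the greatest eigenvalue of the state. We prove that the lowest order $d$ of a well-defined geometric phase is at most $\lceil L\rceil$, and that $d\leq L$ except possibly when $4\leq d\leq 24$. For every value of $L$ there are evolutions with $d=\lfloor L\rfloor$.

The underlying problem belongs to Tur\'an's theory of power sums. The best previous estimate known to us that is independent of the number of terms comes from the method of Lagarias, Montgomery, and Odlyzko \cite{LMO}, as refined by Kadiri, Ng, and Wong \cite{KNW}. It yields a bound on $d$ that can be as large as almost $2L-1$. We obtain the optimal coefficient of $L$ by a different route, based on Schmeisser's majorization of the critical points of a polynomial \cite{Schmeisser}. The two estimates are compared in section \ref{relations}.

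\section{Purifications of states of arbitrary rank}
\subsection{Spectra and purifications}
We use the framework of \cite{AH13}, but allow the rank to be infinite. Let $\HH$ be a separable Hilbert space, and let $\sigma=(p_1,p_2,\dots)$ be a nonincreasing sequence of positive numbers with sum $1$ and length $n\leq\infty$. Write $\D(\sigma)$ for the set of density operators on $\HH$ whose positive eigenvalues, repeated according to multiplicity, form $\sigma$. Let $\KK$ be $\CC^n$ or $\ell^2$, according as $n$ is finite or infinite, and let $P$ be the diagonal operator on $\KK$ with diagonal $\sigma$. Its eigenprojections $E_1,E_2,\dots$ have finite rank.

The set $\S(\sigma)$ consists of the operators $\Psi:\KK\to\HH$ with $\Psi^\dagger\Psi=P$, and such an operator purifies the state $\Psi\Psi^\dagger$ in $\D(\sigma)$. Every $\Psi$ in $\S(\sigma)$ is of the form $W\sqrt P$, where $W$ is an isometry onto the support of $\Psi\Psi^\dagger$. Consequently, two purifications of the same state differ by a right factor from the gauge group $\U(\sigma)$ of unitary operators on $\KK$ that commute with $P$.

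\subsection{Parallel transport}
By an evolution we mean a curve $\rho(t)$, $0\leq t\leq\tau$, in $\D(\sigma)$ whose eigenprojections $Q_j(t)$, belonging to the positive eigenvalues, are continuous and piecewise continuously differentiable. By the Riesz formula, this is so if $\rho$ itself has these properties in operator norm. A lift $\Psi$ of $\rho$ to $\S(\sigma)$ is horizontal if each of its blocks $\Psi_j=\Psi E_j$ satisfies $\Psi_j^\dagger\dot\Psi_j=0$. For finite rank, this is the condition that the connection form of \cite{AH13} vanishes along $\Psi$.

Exactly one horizontal lift starts at a given purification $\Psi_0$ of $\rho(0)$. To construct it we use Kato's transport \cite{Kato}. The solution of $\dot W_j=[\dot Q_j,Q_j]W_j$ with $W_j(0)=1$ is unitary and satisfies $W_j(t)Q_j(0)=Q_j(t)W_j(t)$. Put $\Psi_j=W_j\Psi_0E_j$. Then $\Psi_j$ has the same range as $Q_j$, and $Q_j\dot\Psi_j=0$. The blocks have mutually orthogonal ranges and $\Psi_j^\dagger\Psi_j=PE_j$, so their sum converges in Hilbert-Schmidt norm, uniformly in $t$, to a horizontal lift. The lift is unique because the blocks of any horizontal lift solve the linear equations $\dot\Psi_j=\dot Q_j\Psi_j$.

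We call $M=\Psi_0^\dagger\Psi(\tau)$ the \emph{overlap operator} of $\rho$. A change of $\Psi_0$ conjugates $M$ by an element of $\U(\sigma)$. The overlap operator is of trace class, and polar decomposition of the two purifications shows that its trace norm is the root fidelity of the end points:
\begin{equation*}
\|M\|_1=F=\tr\big|\sqrt{\rho(0)}\sqrt{\rho(\tau)}\big|\leq 1.
\end{equation*}
If $\rho$ is cyclic, then $\Psi(\tau)=\Psi_0\Hol$ for a holonomy $\Hol$ in $\U(\sigma)$. In that case $M=P\Hol$, and the eigenvalues of $M$ are $p_ke^{i\theta_k}$, where the $e^{i\theta_k}$ are the eigenvalues of the holonomy.

\section{Higher order geometric phases}
\subsection{The order of an evolution}\label{main}
Let $\lambda_1,\lambda_2,\dots$ be the nonzero eigenvalues of $M$, repeated according to algebraic multiplicity and listed by nonincreasing modulus. The geometric phase factor of order $j$ is
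\begin{equation*}
\geopf^j(\rho)=\tr M^j=\sum_k\lambda_k^j.
\end{equation*}
The first equality is the definition in \cite{AH13}, and the second is Lidskii's theorem \cite{Trace}. The geometric phase of order $j$ is the argument of this number, provided that the number is nonzero. If $M$ has no nonzero eigenvalue, there is no phase of any order. Otherwise we put
\begin{equation*}
L=\frac{\sum_k|\lambda_k|}{|\lambda_1|},\qquad
\beta=\frac{\sum_k|\lambda_k|^2}{|\lambda_1|\sum_k|\lambda_k|}.
\end{equation*}
Observe that $0<\beta\leq1$ and $1\leq L\leq n$. Furthermore, $L\leq F/|\lambda_1|$ by Weyl's inequality $\sum_k|\lambda_k|\leq\|M\|_1$, see \cite{Trace}. The following is our main result, and it is proved in section \ref{existence}.

\medskip
\noindent\emph{Let $\rho$ be an evolution of a state of finite or infinite rank, and assume that its overlap operator has a nonzero eigenvalue. Then $\rho$ has a well-defined geometric phase of some order. The lowest such order $d$ satisfies}
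\begin{equation}\label{A}
d\leq L+1-\beta,
\end{equation}
\emph{and in particular $d\leq\lceil L\rceil\leq\lceil F/|\lambda_1|\rceil$. Moreover,}
\begin{equation}\label{B}
d\leq L\quad\text{\emph{if $d\leq3$ or $d\geq25$}.}
\end{equation}

\medskip
We refer to $d$ as the \emph{order of the evolution}. Since $\lceil L\rceil\leq n$, the result contains the existence theorem of \cite{AH13}.

For a cyclic evolution the hypothesis is automatically satisfied, and $L=1/p_1$ and $\beta=\tr\rho(0)^2/p_1$. Thus every cyclic evolution has order
\begin{equation}\label{cyclic}
d\leq 1+\frac{1-\tr\rho(0)^2}{p_1}<1+\frac1{p_1}.
\end{equation}
By \eqref{B}, the order can exceed $1/p_1$ only if it equals $\lceil1/p_1\rceil$ and lies between $4$ and $24$. This requires that $1/p_1$ is a non-integer between $3$ and $24$.

\subsection{A mixture of precessing two-level systems}\label{sharp}
Here we show that the bounds are attained. Let $\HH$ be a direct sum of finitely many copies of $\CC^2$, let $\ket k$ be the spin up vector in copy number $k$, and let $\rho(0)=\sum_kp_k\ket k\langle k|$. Take $\hbar=1$, and let the Hamiltonian act in copy number $k$ as $-\omega\,\mathbf n_k\cdot\boldsymbol\sigma$, where $\mathbf n_k=(\sin\vartheta_k,0,\cos\vartheta_k)$ and $\boldsymbol\sigma$ is the vector of Pauli matrices. If $U(t)$ is the evolution operator, the eigenvectors
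\begin{equation*}
\ket{k(t)}=e^{-i\omega t\cos\vartheta_k}U(t)\ket k
\end{equation*}
satisfy $\braket{k}{\dot l}=0$ for all $k$ and $l$. They therefore define a horizontal lift, whatever the degeneracies of the spectrum. At $\tau=\pi/\omega$ the curve closes, and the holonomy has eigenvalues $e^{i\pi(1-\cos\vartheta_k)}$. These can be prescribed freely on the unit circle.

Now fix $0<p\leq1$, and put $d=\lfloor1/p\rfloor$ and $q=1/d-p$. Then $0\leq q<p$. Let the spectrum consist of $d$ copies of $p$ and, if $q>0$, of $d$ copies of $q$. In each of the two groups, let the eigenvalues of the holonomy be the roots of unity of degree $d$. Then
\begin{equation*}
\geopf^j(\rho)=(p^j+q^j)\sum_{k=1}^de^{2\pi ijk/d},
\end{equation*}
which vanishes for $j<d$ but not for $j=d$. The evolution thus has $L=1/p$ and order $\lfloor L\rfloor$. When $q=0$, equality holds in \eqref{A}.

Combining this with section \ref{main}, we conclude that \emph{among all cyclic evolutions of states with greatest eigenvalue $p$, the largest order is exactly $\lfloor1/p\rfloor$ if $p\geq1/3$, if $p\leq1/24$, or if $1/p$ is an integer. For the remaining values of $p$ it is $\lfloor1/p\rfloor$ or $\lceil1/p\rceil$.}

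\subsection{Thermal mixtures}
For a Gibbs state, $1/p_1$ is the partition function with energies measured from the ground state. The order of a cyclic evolution is therefore less than this partition function plus one. For a harmonic oscillator with mean occupation number $\bar n$, the order is at most $\lceil\bar n\rceil+1$, although the rank is infinite.

The gain can be large for finite rank too. Consider one hundred independent spins, each of which is up with probability $0.99$ and down with probability $0.01$. The rank is $2^{100}$, but $1/p_1=0.99^{-100}<3$. Hence every cyclic evolution of this state has a geometric phase of first or second order.

For non-cyclic evolutions of infinite rank, the hypothesis on $M$ is needed even when all the states have full support. To see this, realize the oscillator's Hilbert space as $L^2(-\pi,\pi)$, with the functions $e^{ik\theta}$, $k\in\mathbb Z$, as energy eigenvectors in some order. Let $U(t)$, $0\leq t\leq1$, be multiplication by $e^{it\theta}$. Its generator has zero diagonal, so it parallel transports the nondegenerate Gibbs state. Since $U(1)$ shifts $k$ by one, every power of $M$ has zero diagonal, and all the phase factors vanish.

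\section{The existence of geometric phases of low order}\label{existence}
\subsection{Balanced sequences}
Division by $\lambda_1$ changes neither $L$ and $\beta$ nor which power sums vanish. We therefore consider summable sequences of nonzero complex numbers with $\lambda_1=1$ and nonincreasing moduli $a_k=|\lambda_k|$, so that
\begin{equation*}
L=\sum_ka_k,\qquad \beta=\frac1L\sum_ka_k^2.
\end{equation*}
We say that such a sequence is \emph{$d$-balanced} if the power sums $s_j=\sum_k\lambda_k^j$ vanish for $1\leq j<d$. We will prove \eqref{A} and \eqref{B} for every $d$-balanced sequence. This gives the main result: by \eqref{A} the power sums cannot all vanish, and if $s_d$ is the first nonzero one, then the sequence is $d$-balanced. The case $d=1$ is trivial, so we assume $d\geq2$.

It is enough to treat finite sequences. Indeed, given an infinite sequence, replace the terms after the first $N$ by $d-1$ numbers that have the same power sums of degrees $1,\dots,d-1$ as the removed terms. By Newton's identities such numbers exist, and they are the zeros of a monic polynomial of degree $d-1$ whose other coefficients tend to zero as $N\to\infty$. Hence the numbers tend to zero. After discarding zeros and reordering, we obtain for large $N$ finite $d$-balanced sequences whose values of $L$ and $\beta$ converge to the original ones. The inequalities \eqref{A} and \eqref{B} persist in the limit.

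\subsection{An estimate for the characteristic polynomial}
Let $\lambda_1,\dots,\lambda_N$ be $d$-balanced, and define
\begin{equation*}
f(z)=\prod_{k=1}^N(1-\lambda_kz),\qquad g(z)=\prod_{k=1}^N(1+a_kz).
\end{equation*}
Near the origin, $f(z)=\exp(-\sum_js_jz^j/j)=1+O(z^d)$. Also, $f(1)=0$, and so $N\geq d$. By Rolle's theorem,
\begin{equation}\label{interlace}
g'(z)=L\prod_{j=1}^{N-1}(1+\mu_jz),\qquad a_j\geq\mu_j\geq a_{j+1},
\end{equation}
and comparison of the linear terms gives
\begin{equation}\label{sum}
\sum_{j=1}^{N-1}\mu_j=\frac{L^2-\sum_ka_k^2}{L}=L-\beta.
\end{equation}
We claim that, for $t\geq0$,
\begin{equation}\label{derivative}
|f'(t)|\leq L\,t^{d-1}\prod_{j<d}\mu_j\prod_{j\geq d}(1+\mu_jt).
\end{equation}

The claim rests on the following majorization of critical points, see Schmeisser \cite{Schmeisser} and Cheung and Ng \cite{CN}: \emph{for each $k\leq N-1$, the product of the $k$ largest moduli of zeros of $f'$ is at most the product of the $k$ largest of the numbers $1/\mu_j$.} For completeness we include a proof, using the compression method of Pereira \cite{Pereira} and Malamud \cite{Malamud}.

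Let $Z=\diag(1/\lambda_1,\dots,1/\lambda_N)$, and let $V:\CC^{N-1}\to\CC^N$ be an isometry onto the orthogonal complement of $e=(1,\dots,1)/\sqrt N$. By Cramer's rule,
\begin{equation*}
\det(z-V^\dagger ZV)=\det(z-Z)\,\langle e|(z-Z)^{-1}|e\rangle=\frac1N\frac{\mathrm d}{\mathrm dz}\det(z-Z).
\end{equation*}
The zeros of $f'$ are thus the eigenvalues of $V^\dagger ZV$. In the same way, the numbers $1/\mu_j$ are the eigenvalues of the positive definite matrix $B=V^\dagger|Z|V$. Write $Z=|Z|^{1/2}U|Z|^{1/2}$ with $U$ unitary, and note that $Y=|Z|^{1/2}VB^{-1/2}$ is an isometry. Then
\begin{equation*}
V^\dagger ZV=B^{1/2}(Y^\dagger UY)B^{1/2},\qquad\|Y^\dagger UY\|\leq1.
\end{equation*}
It follows that the spectral radius of the exterior power $\wedge^k(V^\dagger ZV)$ is at most $\|{\wedge^k}B\|$, which is the asserted majorization.

To prove \eqref{derivative}, recall that $d-1$ of the zeros of $f'$ lie at the origin, and call the remaining ones $w_d,\dots,w_{N-1}$. The $N-d$ largest of the numbers $1/\mu_j$ are those with $j\geq d$. Hence $(|w_j|)_{j\geq d}$ is weakly log-majorized by $(1/\mu_j)_{j\geq d}$. Since $x\mapsto\log(t+e^x)$ is increasing and convex, this implies \cite[Ch.~II]{Bhatia}
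\begin{equation*}
\prod_{j\geq d}(t+|w_j|)\leq\prod_{j\geq d}(t+1/\mu_j).
\end{equation*}
The leading coefficients of $f'$ and $g'$ have the same modulus, namely $L\prod_j\mu_j$. Therefore
\begin{equation*}
|f'(t)|\leq L\prod_{j=1}^{N-1}\mu_j\cdot t^{d-1}\prod_{j\geq d}(t+1/\mu_j),
\end{equation*}
which is \eqref{derivative}.

\subsection{The bound for arbitrary order}
Because $f(0)=1$ and $f(1)=0$, the estimate \eqref{derivative} yields
\begin{equation*}
1\leq\int_0^1|f'(t)|\,\mathrm dt\leq\frac Ld\prod_{j<d}\mu_j\prod_{j\geq d}(1+\mu_j).
\end{equation*}
Introduce the nonnegative functions $\phi(x)=x-1-\log x$ and $\chi(x)=x-\log(1+x)$. Taking logarithms and using \eqref{sum}, we find that
\begin{equation}\label{master}
\sum_{j<d}\phi(\mu_j)+\sum_{j\geq d}\chi(\mu_j)\leq\log\frac Ld+L-d+1-\beta.
\end{equation}
If $L<d$, the logarithm is negative, and hence $L-d+1-\beta>0$. If $L\geq d$, then \eqref{A} holds because $\beta\leq1$. This proves \eqref{A}.

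\subsection{The exact bound for high orders}
Let $d\geq25$, and suppose that some finite $d$-balanced sequence has $L<d$. Adjoin the $d$ numbers $(1-L/d)e^{2\pi ik/d}$, $1\leq k\leq d$, and reorder. The new sequence is $d$-balanced, it has more than $d$ terms, and its value of $L$ is exactly $d$. We will show that no such sequence exists. Put
\begin{equation*}
b=\sum_{k>d}a_k=\sum_{k\leq d}(1-a_k)>0,\qquad \xi=\Big(\sum_{k>d}a_k^2\Big)^{1/2}.
\end{equation*}
The argument has two steps. First we use \eqref{master} to show that the terms after the first $d$ are small. Then we show that small terms cannot compensate for the deficit in the first $d$ terms.

For the first step, observe that $d(1-\beta)=\sum_ka_k(1-a_k)\leq2b$. The right-hand side of \eqref{master} is therefore at most $2b/d$. By \eqref{interlace} we have $\sum_{j\geq d}\mu_j\geq b$, and so, by \eqref{sum},
\begin{equation*}
\sum_{j<d}(1-\mu_j)=\sum_{j\geq d}\mu_j-(1-\beta)\geq\frac{d-2}{d}\,b.
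\end{equation*}
Since $\phi(x)\geq(1-x)^2/2$ for $0<x\leq1$, the Cauchy-Schwarz inequality gives
\begin{equation*}
\sum_{j<d}\phi(\mu_j)\geq\kappa b^2,\qquad\kappa=\frac{(d-2)^2}{2(d-1)d^2}.
\end{equation*}
Next, $\chi$ is increasing, while $\chi(x)/x^2=\int_0^1s(1+sx)^{-1}\mathrm ds$ is decreasing. Hence
\begin{equation*}
\sum_{j\geq d}\chi(\mu_j)\geq\sum_{k>d}\chi(a_k)\geq\sum_{k>d}a_k^2\,\frac{\chi(\xi)}{\xi^2}=\chi(\xi).
\end{equation*}
Thus \eqref{master} implies $\kappa b^2+\chi(\xi)\leq2b/d$, from which
\begin{equation*}
b\leq\frac2{\kappa d}=\frac{4d(d-1)}{(d-2)^2}\leq\frac{2400}{529},\qquad
\chi(\xi)\leq\frac1{\kappa d^2}=\frac{2(d-1)}{(d-2)^2}\leq\frac{48}{529}.
\end{equation*}
As $48/529<0.091<\chi(1/2)$, we conclude that
\begin{equation}\label{small}
b<4.6,\qquad\xi<1/2.
\end{equation}

For the second step, let $R(z)=\prod_{k>d}(1-\lambda_kz)$, and expand
\begin{equation*}
\frac1{R(z)}=\sum_{j\geq0}h_jz^j,\qquad
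\prod_{k>d}\frac1{1-a_kz}=\exp\Big(\sum_{i\geq1}\frac{z^i}i\sum_{k>d}a_k^i\Big)=\sum_{j\geq0}H_jz^j.
\end{equation*}
Then $|h_j|\leq H_j$. For $i\geq2$ we have $\sum_{k>d}a_k^i\leq\xi^i<2^{-i}$. The second series is therefore dominated, coefficient by coefficient, by $e^{bz}/(1-z/2)$, and so $H_j\leq2^{-j}e^{2b}$. Also, $H_j\leq H_1^2H_{j-2}=b^2H_{j-2}$ for $j\geq2$, because every monomial in $H_j$ occurs in the product. Together these estimates give
\begin{equation*}
\sum_{j\geq d}|h_j|\leq\varepsilon,\qquad\varepsilon=2^{1-d}e^{2b}\min(1,4b^2).
\end{equation*}

The polynomial $f/R=\prod_{k\leq d}(1-\lambda_kz)$ has the same Taylor coefficients as $1/R$ in degrees below $d$, since $f=1+O(z^d)$. It vanishes at $z=1$, and its coefficient in degree $d$ has modulus $a_2\cdots a_d$. Consequently,
\begin{equation*}
a_2\cdots a_d=\Big|\sum_{j<d}h_j\Big|\geq\frac1{|R(1)|}-\varepsilon\geq e^{-b}-\varepsilon.
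\end{equation*}
On the other hand, $a_2+\dots+a_d=d-1-b$, so the inequality of arithmetic and geometric means gives
\begin{equation*}
a_2\cdots a_d\leq\Big(1-\frac b{d-1}\Big)^{d-1}\leq e^{-b-y},\qquad y=\frac{b^2}{2(d-1)}.
\end{equation*}
By \eqref{small}, $y<1$, and hence $y/2\leq1-e^{-y}\leq e^b\varepsilon$. This can be rewritten as
\begin{equation*}
\frac{2^{d-3}}{d-1}\leq e^{3b}\min(b^{-2},4).
\end{equation*}
For $d\geq25$ the left-hand side is at least $2^{22}/24>10^5$. The right-hand side is at most $4e^3$ if $b\leq1$. If $1\leq b<4.6$, it is less than $e^{13.8}/21<5\cdot10^4$, because $e^{3b}/b^2$ is increasing there. This contradiction proves \eqref{B} for $d\geq25$.

\subsection{The exact bound for low orders}
For $d=2$, the bound $L\geq2$ is the triangle inequality applied to $1=-\sum_{k\geq2}\lambda_k$.

Suppose that a $3$-balanced sequence has $L<3$. For $k\geq2$ put $u_k=-\Re\lambda_k$ and $v_k=a_k-u_k\geq0$. The equation $s_1=0$ gives $\sum_{k\geq2}v_k=L-2<1$, and the real part of the equation $s_2=0$ reads
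\begin{equation}\label{three}
1=\sum_{k\geq2}(a_k^2-2u_k^2)=\sum_{k\geq2}\big(2v_k^2-(v_k-u_k)^2\big).
\end{equation}
If every $v_k$ were at most $1/2$, the right-hand side would be at most $\sum_{k\geq2}v_k<1$. Hence $v_l=1/2+\delta$ for some $l$ and some $\delta>0$, and the other $v_k$ add up to less than $1/2-\delta$.

From $s_1=0$ we also get $|1+\lambda_l|\leq L-1-a_l<2-a_l$. Squaring gives $4v_l+2u_l<3$, that is, $v_l-u_l>3\delta$. Now \eqref{three} implies
\begin{equation*}
1<2(\tfrac12+\delta)^2-9\delta^2+2(\tfrac12-\delta)^2=1-5\delta^2,
\end{equation*}
which is impossible. This completes the proof of \eqref{B}.

\subsection{Relations to the power sum inequality of Kadiri, Ng, and Wong}\label{relations}
That a nonzero summable sequence has some nonzero power sum is well known, see for example \cite{Priestley}. Quantitative versions go back to \cite[Theorem 4.2]{LMO}. Kadiri, Ng, and Wong \cite[Lemma 2.1]{KNW} combined the Fej\'er kernel with Harnack's inequality to prove that
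\begin{equation*}
\Re\sum_{j=1}^{d-1}\Big(1-\frac jd\Big)\lambda^j\geq-\frac{|\lambda|}{1+|\lambda|}\qquad(|\lambda|\leq1).
\end{equation*}
At $\lambda=1$ the left-hand side equals $(d-1)/2$. Summation over a $d$-balanced sequence therefore gives
\begin{equation}\label{fejer}
d\leq\sum_k\frac{2a_k}{1+a_k}=L+\sum_k\frac{a_k(1-a_k)}{1+a_k}.
\end{equation}
In the same notation, \eqref{A} reads
\begin{equation*}
d\leq L+\sum_k\frac{a_k(1-a_k)}{L}.
\end{equation*}
Since $L\geq2$ whenever $d\geq2$, our correction term is at most that in \eqref{fejer}, term by term. It is always less than $1$, whereas the correction in \eqref{fejer} approaches $L-1$ when all terms but the first are small. In the cases covered by \eqref{B} no correction is needed.

The method of \cite{LMO,KNW} has advantages of its own. It allows positive weights, and, at the price of a larger order, it bounds the size of a power sum from below. Our estimates only show that a power sum is nonzero.

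\section{Conclusion}
We have shown that the order at which a mixed state first acquires a well-defined geometric phase is controlled by the effective length $L$ of the spectrum of the overlap operator, rather than by the rank. The order is at most $\lceil L\rceil$ for states of any rank, and it can be as large as $\lfloor L\rfloor$. For cyclic evolutions $L$ equals $1/p_1$, so the bound can be read off from the initial state alone.

One point remains open. We have not proved that $d\leq L$ for the orders $4\leq d\leq24$. For non-integer $L$ between $3$ and $24$, the worst case is therefore determined only up to the choice between two consecutive integers. We expect that it is $\lfloor L\rfloor$ in these cases too.

The proof in section \ref{existence} uses only the summability of the eigenvalues of $M$. The bounds \eqref{A} and \eqref{B}, together with $L\leq F/|\lambda_1|$, thus hold for the traces of the powers of $\Psi(0)^\dagger\Psi(\tau)$ for any two purifications of the end points, provided that this operator has a nonzero eigenvalue. In particular, they apply to Uhlmann's parallel transport \cite{Uhlmann}, and to the transport for nonunitary evolutions of Tong \emph{et al.} \cite{Tong04}, which was given a bundle formulation in \cite{AH15}.

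\end{document}
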